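\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Coloc}{Coloc}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cosupp}{cosupp}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

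\title[Cogenerators for localizations of spectra]{Cohomological Bousfield classes and cogenerators for localizations of spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55P60, 55P42, 18G80, 03E55}
\keywords{cohomological Bousfield class, colocalizing subcategory, cosupport, pure resolution, phantom map}

\begin{document}
\begin{abstract}
We prove in ZFC that every localizing subcategory of spectra generated by a set is a cohomological Bousfield class, and that its local spectra are built in four steps from products of one spectrum. It follows that, under Vop\v{e}nka's principle, all localizing subcategories of spectra are cohomological Bousfield classes and all colocalizing subcategories are singly generated. This answers two questions of Casacuberta, Guti\'errez, and Rosick\'y \cite{CGR14}. For radical localizing subcategories no large cardinals are needed, and we show that these form a set. The results extend to other triangulated categories with countably many compact objects and maps between them.
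\end{abstract}
\maketitle

\section*{Introduction}
Given a spectrum $E$, the spectra $X$ with $E^*(X)=0$ form a localizing subcategory ${}^\perp E$ of the stable homotopy category. Hovey \cite{Hov95} called it the \emph{cohomological Bousfield class} of $E$, and used Brown--Comenetz duality to show that every homological Bousfield class has this form; see \cite{BCHSZ26} for a recent account. In the derived category of a commutative noetherian ring, ${}^\perp E$ is determined by the cosupport of $E$ \cite{BIK12}. There, Neeman's classifications \cite{Nee92,Nee11} show that every localizing subcategory is a cohomological Bousfield class and that every colocalizing subcategory is generated by one object.

No such classification is available for spectra. Casacuberta, Guti\'errez, and Rosick\'y \cite{CGR14} proved that, under Vop\v{e}nka's principle, every localizing subcategory is singly generated and orthogonality matches localizing with colocalizing subcategories. They left two questions open:
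\begin{itemize}
\item[(Q1)] Is every localizing subcategory of spectra a cohomological Bousfield class?
\item[(Q2)] Is every colocalizing subcategory singly generated?
\end{itemize}
The first is in Section 4 of their paper. The second is raised in its introduction, for triangulated categories with combinatorial models, with the comment that they could not settle it even using large cardinals. We answer both affirmatively for spectra, under the same axiom. The main step uses no large cardinals.

Our main result has an analogue in the work of Thompson \cite{Tho17}, who reads the cosupport of a commutative noetherian ring from its pure-injective resolution. By comparing a domain with the inverse limit of its quotients, he shows that a countable ring $R$ of this kind has full cosupport, that is, ${}^\perp R=0$. We need an object with the same property in a Bousfield localization, where there may be no nonzero compact objects to dualize and no evident supply of pure-injective ones. We compare a large free object with the inverse limit of its small quotients. This produces the first two terms of a pure resolution, and countability makes two terms enough.

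\begin{center}* \quad * \quad *\end{center}

Call a compactly generated triangulated category \emph{countable} if its compact objects form a category equivalent to one with countably many morphisms. Spectra, $p$-local spectra, and the derived category of any countable ring are examples.

\begin{thmintro}[cf. Theorem \ref{main}]\label{intro_main}
Let $\cT$ be a countable compactly generated triangulated category and $\cL$ a localizing subcategory generated by a set. There is an object $E$ such that
$$\cL={}^\perp E\quad\text{and}\quad \cL^\perp=\Coloc(E).$$
More precisely, every object of $\cL^\perp$ is built in at most four steps from products of suspensions of $E$.
\end{thmintro}

The object $E$ is explicit: it is the localization of a sufficiently large coproduct of compact objects. Combining this with \cite{CGR14} answers (Q1) and (Q2) for spectra. An ultraproduct argument lets us relax the countability hypothesis as well.

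\begin{thmintro}[cf. Theorem \ref{vopenka}]\label{intro_vopenka}
Assume Vop\v{e}nka's principle. Let $\cT$ be the stable homotopy category or, more generally, a compactly generated triangulated category with a combinatorial model whose compact objects form a category of size less than $\aleph_\omega$. Then every localizing subcategory of $\cT$ is a cohomological Bousfield class, and every colocalizing subcategory of $\cT$ is singly generated.
\end{thmintro}

We do not settle (Q2) for arbitrary categories with combinatorial models. Its variant for semicolocalizing subcategories, also raised in \cite{CGR14}, fails already for spectra; see Example \ref{semi}.

Balchin and Stevenson \cite{BS21} left open whether the prime localizing ideals of a tensor triangulated category form a set. The corresponding condition on radical ideals appears as a hypothesis in work of Krause and Letz \cite{KL22}. For countable categories we settle this in ZFC.

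\begin{thmintro}[cf. Theorem \ref{radical}]\label{intro_radical}
In a countable compactly generated tensor triangulated category, every radical localizing ideal is a cohomological Bousfield class, and there are at most $2^{2^{\aleph_0}}$ such ideals.
\end{thmintro}

\begin{center}* \quad * \quad *\end{center}

Section \ref{prelim} collects what we need about purity and localization. In Section \ref{resolutions} we construct two-term resolutions of free objects and prove Theorem \ref{intro_main}. Section \ref{radical_section} treats radical ideals, and Section \ref{general_section} proves Theorem \ref{intro_vopenka}. Section \ref{examples} contains examples.

\section{Purity and localization in a triangulated category}\label{prelim}
We fix terminology and state the known results on which the proofs rest.

\subsection*{Setting and notation}
Throughout, $\cT$ is a compactly generated triangulated category with suspension $\Sigma$, and $\cT^c$ is a skeleton of its subcategory of compact objects. We write $|\cT^c|$ for the cardinality of the set of morphisms of $\cT^c$, so $\cT$ is countable when $|\cT^c|\le\aleph_0$. The fibre of a map $f\colon X\to Y$ is defined by a triangle $\fib(f)\to X\to Y\to\Sigma\fib(f)$.

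A triangulated subcategory is \emph{localizing} if it is closed under coproducts, and \emph{colocalizing} if it is closed under products. Either condition implies closure under summands. The smallest such subcategories containing an object $E$ are denoted $\Loc(E)$ and $\Coloc(E)$, and are said to be \emph{singly generated}. For a class of objects $\cC$, put
\begin{align*}
{}^\perp\cC&=\{X\mid \Hom(X,\Sigma^iC)=0\text{ for all }C\in\cC,\ i\in\Z\},\\
\cC^\perp&=\{Y\mid \Hom(\Sigma^iC,Y)=0\text{ for all }C\in\cC,\ i\in\Z\}.
\end{align*}
Note that ${}^\perp E={}^\perp\Coloc(E)$.

Let $\Prod_1(E)$ consist of the summands of products of suspensions of $E$. Let $\Prod_{n+1}(E)$ consist of the summands of extensions of an object of $\Prod_1(E)$ by an object of $\Prod_n(E)$. These classes are closed under $\Sigma^{\pm1}$ and lie in $\Coloc(E)$. By the octahedral axiom, if two terms of a triangle lie in $\Prod_m(E)$ and $\Prod_n(E)$, then the third lies in $\Prod_{m+n}(E)$.

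\subsection*{Pure resolutions and phantom maps}
For $Y\in\cT$, let $hY$ be the restriction of $\Hom(-,Y)$ to $\cT^c$. A map $f$ is \emph{phantom} if $hf=0$, and a \emph{pure monomorphism} if $hf$ is injective. In a triangle $X\xrightarrow{f}Y\to Z\xrightarrow{\varphi}\Sigma X$, the map $f$ is a pure monomorphism if and only if $\varphi$ is phantom. An object is \emph{pure-projective} if it is a summand of a coproduct of compact objects. A phantom map out of such an object is zero.

The functors $hY$ are flat, so their projective dimension is bounded in terms of $|\cT^c|$. This gives the following; see \cite{Nee97,CS98} for the countable case and \cite{Bel00} in general.

\begin{thm}\label{pure_dim}
If $|\cT^c|\le\aleph_n$, then every object of $\cT$ is an iterated extension of $n+2$ pure-projective objects. In particular, if $\cT$ is countable, then every object $Y$ fits in a triangle
$$Q_1\to Q_0\to Y\to\Sigma Q_1$$
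with $Q_0$ and $Q_1$ pure-projective.
\end{thm}

We recall a well-known consequence, also found in \cite{Nee97,CS98}.

\begin{lem}\label{two_phantoms}
If $\cT$ is countable, then the composite of two phantom maps is zero.
\end{lem}
\begin{proof}
Let $\varphi\colon Y\to Y'$ and $\psi\colon Y'\to Y''$ be phantom, and choose a triangle for $Y$ as in Theorem \ref{pure_dim}. The map $\varphi$ vanishes on $Q_0$, so it factors through a map $\Sigma Q_1\to Y'$. The composite of that map with $\psi$ is phantom and has pure-projective source, hence is zero.
\end{proof}

\subsection*{Localization and free objects}
The next result comes from Neeman's theory of well generated categories; see \cite[Chapters 8 and 9]{Nee01} and \cite[Theorem 7.2.1]{Kra10}.

\begin{thm}\label{localization}
Let $\cL\subseteq\cT$ be a localizing subcategory generated by a set.
\begin{enumerate}
\item The inclusion $\cL^\perp\to\cT$ has an exact left adjoint $L$, and the fibre of $Y\to LY$ lies in $\cL$ for every $Y$. In particular, $\cL={}^\perp(\cL^\perp)$.
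\item The category $\cL^\perp$ is well generated. In particular, for each $Y\in\cL^\perp$ there is a cardinal $\lambda$ such that every map from $Y$ to a coproduct in $\cL^\perp$ factors through a subcoproduct with fewer than $\lambda$ terms.
\end{enumerate}
\end{thm}

Products in $\cL^\perp$ agree with those in $\cT$, whereas coproducts are obtained by applying $L$. Let $C$ be the coproduct of the objects of $\cT^c$. For a set $X$, define the \emph{free object}
$$P(X)=L\bigl(C^{(X)}\bigr),$$
which is the coproduct in $\cL^\perp$ of copies of $LC$ indexed by $X$. The functor $L$ sends each pure-projective object to a summand of a free object.

A function $t\colon X\to X'$ induces a map $P(t)\colon P(X)\to P(X')$, which is a split monomorphism when $t$ is injective. For $A\subseteq X$ we have $P(X)=P(A)\oplus P(X\setminus A)$. We write $p_A$ for the projection onto $P(A)$, whatever the ambient set may be.

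Since $\Hom(K,P(X))=\Hom(LK,P(X))$, Theorem \ref{localization}(2) provides an infinite cardinal $\lambda$ with the following property:
\begin{equation}\label{small}
\parbox{0.82\textwidth}{For every $K\in\cT^c$ and every set $X$, each map $K\to P(X)$ factors through the summand $P(A)$ for some $A\subseteq X$ with $|A|<\lambda$.}
\end{equation}

\section{Cogenerators via two-term pure resolutions}\label{resolutions}
In this section we prove Theorem \ref{intro_main}. We begin by showing that, in a countable category, the first two terms of any pure resolution recover the object being resolved, up to summands. This is a variant of the familiar argument bounding pure-injective dimension by means of phantom maps. What matters here is that the terms need not be pure-injective.

\begin{lem}\label{splitting}
Let $\cT$ be countable and let $Y\xrightarrow{\varepsilon}Z^0\xrightarrow{d}Z^1$ be maps with $d\varepsilon=0$. If the sequence
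$$0\to hY\to hZ^0\to hZ^1$$
is exact, then $Y$ is a summand of $\fib(d)$.
\end{lem}
\begin{proof}
Form a triangle $Y\xrightarrow{\varepsilon}Z^0\xrightarrow{q}Q\xrightarrow{\varphi}\Sigma Y$. As $\varepsilon$ is a pure monomorphism, $\varphi$ is phantom and $hQ$ is the cokernel of $h\varepsilon$. Since $d\varepsilon=0$, there is a map $j\colon Q\to Z^1$ with $d=jq$. Exactness at $hZ^0$ says that $hj$ is injective, so the map $\psi\colon\fib(j)\to Q$ is phantom.

The octahedral axiom, applied to $d=jq$, gives a triangle
$$Y\to\fib(d)\to\fib(j)\xrightarrow{\pm\varphi\psi}\Sigma Y.$$
Its last map is zero by Lemma \ref{two_phantoms}, so it splits.
\end{proof}

\begin{thm}\label{main}
Let $\cT$ be a countable compactly generated triangulated category and $\cL$ a localizing subcategory generated by a set. Choose an infinite cardinal $\lambda$ satisfying \eqref{small}, and set $E=P(\lambda)$. Then
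$$\cL^\perp=\Prod_4(E)=\Coloc(E)\quad\text{and}\quad\cL={}^\perp E.$$
\end{thm}
\begin{proof}
We first show that $P(X)\in\Prod_2(E)$ for every set $X$. Let $\Omega$ be the set of subsets of $X$ of cardinality at most $\lambda$, and put
$$Z^0=\prod_{A\in\Omega}P(A)\quad\text{and}\quad Z^1=\prod_{\substack{A,B\in\Omega\\ A\subseteq B}}P(A).$$
Each $P(A)$ is a summand of $E$, so $Z^0$ and $Z^1$ lie in $\Prod_1(E)$.

Let $\varepsilon\colon P(X)\to Z^0$ have components $p_A$. Let $d\colon Z^0\to Z^1$ have $(A,B)$-component $\pi_A-p_A\pi_B$, where $\pi_A$ and $\pi_B$ are the projections from the product $Z^0$. Then $d\varepsilon=0$. The next two claims verify the remaining hypothesis of Lemma \ref{splitting}. Fix $K\in\cT^c$.

\medskip
\noindent\emph{Claim 1:} If $x\colon K\to P(X)$ satisfies $\varepsilon x=0$, then $x=0$.

\smallskip
\noindent\emph{Proof of Claim 1:} By \eqref{small}, the map $x$ is the composite of some $x'\colon K\to P(A)$ with the inclusion of $P(A)$, where $A\in\Omega$. Then $x'=p_Ax=0$.

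\medskip
\noindent\emph{Claim 2:} If $z\colon K\to Z^0$ satisfies $dz=0$, then $z=\varepsilon x$ for some $x\colon K\to P(X)$.

\smallskip
\noindent\emph{Proof of Claim 2:} The components $z_A\colon K\to P(A)$ of $z$ satisfy $z_A=p_Az_B$ whenever $A\subseteq B$. We assert that there is a set $A_0\in\Omega$ such that
\begin{equation}\label{support}
z_B=0\quad\text{for every $B\in\Omega$ disjoint from $A_0$.}
\end{equation}
Suppose there is not. A union of at most $\lambda$ members of $\Omega$ belongs to $\Omega$. We may therefore choose, by transfinite recursion, pairwise disjoint sets $B_\alpha\in\Omega$ for $\alpha<\lambda$ with $z_{B_\alpha}\neq0$, and their union $B$ belongs to $\Omega$. By \eqref{small}, the map $z_B$ factors through $P(B')$ for some $B'\subseteq B$ with $|B'|<\lambda$. Some $B_\alpha$ is disjoint from $B'$, and for this $\alpha$ we get $z_{B_\alpha}=p_{B_\alpha}z_B=0$. This contradiction proves \eqref{support}.

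Let $x$ be the composite of $z_{A_0}$ with the inclusion $P(A_0)\to P(X)$. For $A\in\Omega$, consider the decomposition
$$P(A)=P(A\cap A_0)\oplus P(A\setminus A_0).$$
The components of $p_Ax$ are $z_{A\cap A_0}$ and $0$. Those of $z_A$ are $z_{A\cap A_0}$ and $z_{A\setminus A_0}$, and the latter is zero by \eqref{support}. Thus $p_Ax=z_A$ for all $A\in\Omega$, which proves the claim.

\medskip
By Lemma \ref{splitting}, the object $P(X)$ is a summand of $\fib(d)$, so it lies in $\Prod_2(E)$.

Now let $Y\in\cL^\perp$. Applying $L$ to the triangle of Theorem \ref{pure_dim} gives a triangle
$$LQ_1\to LQ_0\to Y\to\Sigma LQ_1$$
in which $LQ_0$ and $LQ_1$ are summands of free objects. Hence $Y\in\Prod_4(E)$. As $\cL^\perp$ is colocalizing and contains $E$, we obtain
$$\cL^\perp\subseteq\Prod_4(E)\subseteq\Coloc(E)\subseteq\cL^\perp.$$
Finally, Theorem \ref{localization}(1) gives $\cL={}^\perp(\cL^\perp)={}^\perp\Coloc(E)={}^\perp E$.
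\end{proof}

\section{Radical localizing ideals}\label{radical_section}
Theorem \ref{main} requires $\cL$ to be generated by a set. We show here that this is automatic for radical ideals.

In this section $\cT$ carries a symmetric monoidal product $\otimes$ that is exact and preserves coproducts in each variable. A localizing subcategory $\cL$ is an \emph{ideal} if $\cL\otimes\cT\subseteq\cL$. It is \emph{radical} if, in addition, $X\otimes X\in\cL$ implies $X\in\cL$. Every localizing subcategory of spectra is an ideal.

\begin{lem}\label{pure_sub}
Let $\cT$ be countable and $\cL$ a localizing ideal. If $X\to Y$ is a pure monomorphism and $Y\in\cL$, then $X\otimes X\in\cL$.
\end{lem}
\begin{proof}
Form a triangle $X\to Y\to Z\xrightarrow{\varphi}\Sigma X$, so that $\varphi$ is phantom. Every homological functor from $\cT$ to abelian groups that preserves coproducts vanishes on phantom maps \cite[Section 2]{Kra00}. Applying this to $\Hom(K,W\otimes-)$ with $K$ compact shows that $W\otimes\varphi$ is phantom for every $W\in\cT$. By Lemma \ref{two_phantoms}, the composite
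$$Z\otimes Z\xrightarrow{\varphi\otimes Z}\Sigma X\otimes Z\xrightarrow{\Sigma X\otimes\varphi}\Sigma X\otimes\Sigma X$$
is zero, so $\Sigma X\otimes\Sigma X$ is a summand of its cone. The cones of the two factors are $\Sigma Y\otimes Z$ and $\Sigma X\otimes\Sigma Y$, both of which lie in $\cL$. The cone of the composite then lies in $\cL$ by the octahedral axiom.
\end{proof}

By a \emph{telescope} we mean the homotopy colimit of a sequence $K_0\to K_1\to\cdots$ in $\cT^c$. A countable category has at most $2^{\aleph_0}$ telescopes up to isomorphism. The following construction is standard.

\begin{lem}\label{telescopes}
If $\cT$ is countable and $Y\neq0$, then there is a pure monomorphism $X\to Y$ with $X$ a nonzero telescope.
\end{lem}
\begin{proof}
Start with a nonzero map $f_0\colon K_0\to Y$, where $K_0\in\cT^c$. We construct a sequence $K_0\to K_1\to\cdots$ in $\cT^c$ with compatible maps $f_n\colon K_n\to Y$.

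Once $f_n$ is defined, list as $g_{n,0},g_{n,1},\dots$ the countably many maps in $\cT^c$ with target $K_n$ whose composite with $f_n$ is zero. The maps $g_{i,j}$ with $i,j\le n$, followed by the transition maps, define a map from a compact object to $K_n$. Let $K_{n+1}\in\cT^c$ be its cone. Then $f_n$ extends to a map $f_{n+1}\colon K_{n+1}\to Y$.

The maps $f_n$ extend to a map $X\to Y$ from the homotopy colimit, which is nonzero because $f_0$ is. We have $hX=\colim hK_n$, and every element in the kernel of $hK_n\to hY$ vanishes in some later $hK_m$. Thus $hX\to hY$ is injective.
\end{proof}

\begin{thm}\label{radical}
Let $\cT$ be countable. Every radical localizing ideal $\cL$ is generated, as a localizing subcategory, by the telescopes it contains. Consequently $\cL={}^\perp E$ and $\cL^\perp=\Coloc(E)$ for some object $E$, and there are at most $2^{2^{\aleph_0}}$ radical localizing ideals.
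\end{thm}
\begin{proof}
Let $\cL_0\subseteq\cL$ be the localizing subcategory generated by the telescopes in $\cL$, and let $L_0$ be the functor associated to it by Theorem \ref{localization}. For $W\in\cL$, the object $Y=L_0W$ lies in $\cL\cap\cL_0^\perp$.

Suppose $Y\ne0$. Lemma \ref{telescopes} gives a nonzero pure monomorphism $X\to Y$ from a telescope. By Lemma \ref{pure_sub} we have $X\otimes X\in\cL$, so $X\in\cL$ and hence $X\in\cL_0$. This contradicts $Y\in\cL_0^\perp$. Therefore $L_0W=0$, that is, $W\in\cL_0$.

The remaining assertions follow from Theorem \ref{main} and the count of telescopes.
\end{proof}

\section{Arbitrary localizing and colocalizing subcategories}\label{general_section}
We now turn to questions (Q1) and (Q2). In this section $\cT$ is assumed to be the homotopy category of a stable combinatorial model category, or equivalently of a presentable stable $\infty$-category. The result we build on is the following.

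\begin{thm}[{\cite[Theorems 1.4, 2.4, and 3.9]{CGR14}}]\label{cgr}
Assume Vop\v{e}nka's principle. Every localizing subcategory of $\cT$ is singly generated, and every colocalizing subcategory $\cC$ satisfies $\cC=({}^\perp\cC)^\perp$.
\end{thm}

For countable $\cT$, and so for spectra, only Theorem \ref{main} is needed in addition. For larger categories we replace the two-term resolution with an ultraproduct. The idea of using large cardinals to split a direct sum off a product appears, for modules, in work of \v{S}aroch \cite{Sar15}.

Recall that if $\kappa$ is strongly compact and $|X|\ge\kappa$, then the set $\Omega$ of nonempty subsets of $X$ of cardinality less than $\kappa$ carries a $\kappa$-complete ultrafilter that is \emph{fine}: it contains $\{A\in\Omega\mid x\in A\}$ for every $x\in X$. Vop\v{e}nka's principle implies that there are arbitrarily large strongly compact cardinals. See \cite[\S\S22--24]{Kan03} for both facts.

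\begin{prop}\label{compact}
Assume there are arbitrarily large strongly compact cardinals. Suppose $|\cT^c|\le\aleph_n$, and let $\cL$ be a localizing subcategory generated by a set. Then there is an object $E$ such that
$$\cL^\perp=\Prod_{n+2}(E)=\Coloc(E)\quad\text{and}\quad\cL={}^\perp E.$$
\end{prop}
\begin{proof}
Choose a regular cardinal $\lambda$ satisfying \eqref{small}, large enough that the generators of $\cL$ are $\lambda$-compact in the underlying $\infty$-category. Then $\cL^\perp$ is closed under $\lambda$-filtered homotopy colimits. Choose a strongly compact cardinal $\kappa$ greater than $\lambda$ and greater than $|\Hom(K,P(\lambda))|$ for every $K\in\cT^c$. Set $E=P(\kappa)$.

It suffices to show that every free object lies in $\Prod_1(E)$. Indeed, Theorem \ref{pure_dim} then gives $\cL^\perp\subseteq\Prod_{n+2}(E)$, and one concludes as in the proof of Theorem \ref{main}.

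Let $X$ be a set, which we may assume has cardinality at least $\kappa$. Let $\cU$ be a fine $\kappa$-complete ultrafilter on the set $\Omega$ above, and form the homotopy colimit
$$W=\colim_{S\in\cU}\ \prod_{A\in S}P(A).$$
It is $\kappa$-filtered, so $W\in\cL^\perp$. A family of maps $f_A\colon Y\to P(A)$, given for $\cU$-almost all $A$, determines a map $[f_A]\colon Y\to W$. For $K\in\cT^c$, this identifies $\Hom(K,W)$ with the ultraproduct of the groups $\Hom(K,P(A))$.

Let $X^*$ be the ultraproduct of the sets $A\in\Omega$. Define $u\colon P(X^*)\to W$ as follows. On the summand indexed by the class of $(x_A)$, it is determined by the inclusions $LC\to P(A)$ of the summands indexed by $x_A$. If functions $t_A\colon B\to A$ induce $t\colon B\to X^*$, then checking on each summand of $P(B)$ gives
\begin{equation}\label{ultra}
u\circ P(t)=[P(t_A)].
\end{equation}
We show that $\Hom(K,u)$ is bijective for every $K\in\cT^c$.

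For surjectivity, take maps $z_A\colon K\to P(A)$. By \eqref{small} we can write $z_A=P(t_A)c_A$ with $t_A\colon\lambda\to A$ and $c_A\colon K\to P(\lambda)$. There are fewer than $\kappa$ possibilities for $c_A$, so $c_A$ equals a fixed map $c$ for almost all $A$. Then $[z_A]=uP(t)c$ by \eqref{ultra}.

For injectivity, use \eqref{small} to write a map $K\to P(X^*)$ as $P(t)c$, where $t\colon B\to X^*$ is injective and $|B|<\lambda$. Choose functions $t_A\colon B\to A$ inducing $t$. By $\kappa$-completeness, $t_A$ is injective for almost all $A$. If $uP(t)c=0$, then \eqref{ultra} gives $P(t_A)c=0$ for almost all $A$. In particular this holds for some $A$ for which $P(t_A)$ is a split monomorphism, so $c=0$.

Thus $u$ is an isomorphism. As $\cU$ is fine, constant families define an injection $\delta\colon X\to X^*$, and checking on summands gives $uP(\delta)=[p_A]$. Hence $[p_A]\colon P(X)\to W$ is a split monomorphism. It factors through $\prod_{A\in\Omega}P(A)$, and each $P(A)$ is a summand of $E$. Therefore $P(X)\in\Prod_1(E)$.
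\end{proof}

\begin{thm}\label{vopenka}
Assume Vop\v{e}nka's principle. Let $\cT$ be a compactly generated triangulated category with a combinatorial model and with $|\cT^c|<\aleph_\omega$.
\begin{enumerate}
\item Every localizing subcategory of $\cT$ equals ${}^\perp E$ for some object $E$.
\item Every colocalizing subcategory of $\cT$ equals $\Coloc(E)$ for some object $E$.
\end{enumerate}
In particular, both statements hold for spectra.
\end{thm}
\begin{proof}
Let $\cL$ be localizing. It is singly generated by Theorem \ref{cgr}. Theorem \ref{main} in the countable case, and Proposition \ref{compact} in general, give an object $E$ with $\cL={}^\perp E$ and $\cL^\perp=\Coloc(E)$. This proves (1). Given a colocalizing subcategory $\cC$, take $\cL={}^\perp\cC$. Then $\cC=\cL^\perp$ by Theorem \ref{cgr}, which proves (2).
\end{proof}

\section{Examples}\label{examples}
Comparing Theorem \ref{main} with Proposition \ref{compact} raises the following.

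\begin{question}
If $|\cT^c|<\aleph_\omega$, can one prove in ZFC that every localizing subcategory of $\cT$ generated by a set is a cohomological Bousfield class?
\end{question}

We first relate Theorem \ref{main} to the cosupport computations of \cite{Tho17}.

\begin{example}
Let $R$ be a commutative noetherian ring and $E\in\D(R)$. By \cite{BIK12},
$${}^\perp E=\{M\mid\supp_RM\cap\cosupp_RE=\varnothing\},$$
so ${}^\perp E=0$ exactly when $E$ has full cosupport. If $R$ is countable, Thompson \cite{Tho17} shows that one may take $E=R$.

The sphere spectrum does not have this property, since $H\mathbb F_p$ has no stable cohomotopy \cite{Lin76}. However, for $\cL=0$ condition \eqref{small} holds with $\lambda=\aleph_0$. Let $E$ be the wedge of countably many copies of each finite spectrum. Theorem \ref{main} shows that ${}^\perp E=0$ and that every spectrum lies in $\Prod_4(E)$.
\end{example}

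The next example involves no large cardinals and no knowledge of whether the subcategory is a homological Bousfield class.

\begin{example}
For any spectrum $X$, Theorem \ref{main} produces one cohomology theory $E^*$ such that, for every spectrum $Y$,
$$Y\in\Loc(X)\iff E^*(Y)=0.$$
This applies to $H\mathbb F_p$, to $BP$, and to the Brown--Comenetz dual of the sphere. The same statement holds for any complex $X$ over a countable ring, which need be neither commutative nor noetherian.
\end{example}

Finally, closure under suspension cannot be dropped. Following \cite{CGR14}, a subcategory is \emph{semicolocalizing} if it is closed under products, fibres, and extensions. The introduction of that paper points to a torsion-free class of abelian groups as an analogy for (Q2). That class yields a counterexample in spectra, in ZFC.

\begin{example}\label{semi}
Let $\cG$ be a \emph{torsion-free class} of abelian groups, meaning one closed under subgroups, products, and extensions. Put
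$$\cC(\cG)=\{Y\mid\pi_iY=0\text{ for }i>0\text{ and }\pi_0Y\in\cG\}.$$
The long exact sequence of homotopy groups shows that $\cC(\cG)$ is a semicolocalizing subcategory of spectra.

Let $\cF$ be the torsion-free class of groups whose countable subgroups are free. By a theorem of Dugas and G\"obel \cite[Theorem 5.4]{DG85}, it is not generated by one group. Suppose that $\cC(\cF)$ were generated, as a semicolocalizing subcategory, by a spectrum $E$. Let $\cG\subseteq\cF$ be the torsion-free class generated by $\pi_0E$. Then $E\in\cC(\cG)$, so $\cC(\cF)\subseteq\cC(\cG)$. Applying this to Eilenberg--Mac\,Lane spectra gives $\cF=\cG$, a contradiction. Hence $\cC(\cF)$ is not singly generated.
\end{example}

\end{document}
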